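# Product formulas and arctic curves for the six-vertex model with a partially reflecting end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietala expressed the number of states of the six-vertex model on a $2n\times m$ lattice, with domain wall boundary conditions and a partially reflecting end, as a determinant of order $n-m$. We prove that this number is a simple product, and that the same is true of the 2- and 3-enumerations. We identify the $x$-enumeration, for every $x$, with a generating function of symmetric lozenge tilings. We then determine the arctic curve for every aspect ratio and every $1\le x<4$.

## 1. Introduction

### 1.1 The model

Let $1\le m\le n$, and put $r=n-m+1$. By [12, Prop. 4.3], the states of the model correspond to the $2n\times m$ matrices with entries $0,\pm1$ that satisfy the following conditions. We number rows from the bottom and columns from the right.

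- The nonzero entries alternate in sign in each row and each column.
- Each column has sum 1, and the rightmost nonzero entry of each nonzero row is 1.
- Rows $2i-1$ and $2i$ never both have sum 1.

Call this set $\mathcal A_{n,m}$. The $i$th pair of rows has a *positive turn* if row $2i-1$ has sum 1, a *negative turn* if row $2i$ has sum 1, and a *creation turn* otherwise.

For $A\in\mathcal A_{n,m}$, let $\mathrm{neg}(A)$ be the number of entries $-1$, let $\mathrm{pos}(A)$ be the number of positive turns, and let $K(A)$ be the row of the unique 1 in column 1. Define
$$Z_{n,m}(x;k_+,k_-;z)=\sum_{A}x^{\mathrm{neg}(A)}k_+^{\mathrm{pos}(A)}k_-^{m-\mathrm{pos}(A)}z^{K(A)-1},\qquad V_{n,m}(x)=Z_{n,m}(x;1,0;1).$$

### 1.2 Previous results

Hietala [12, Thm. 3.5] proved a determinant formula for the inhomogeneous partition function, extending formulas of Tsuchiya and of Foda and Zarembo. She deduced that the number of states with $k$ positive turns is $\binom mk$ times an explicit factor times a determinant of order $n-m$ of Wilson polynomials [12, Thm. 5.1]. She also wrote it as an $(n-m)$-fold hypergeometric sum. To my knowledge these are the best formulas available for general $m<n$.

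For $m=n$ the states are U-turn alternating sign matrices, and $V_{n,n}$ counts vertically symmetric ones. In that case Kuperberg [14] found products for $x=1,2,3$, and de Gier, Pyatov and Zinn-Justin [6] related the $x$-enumeration to plane partitions.

For the domain wall square without reflection, Aggarwal [1] proved the arctic curve at $x=1$ by justifying the tangent method of Colomo and Sportiello [5]. Liao and Zhang [15] recently treated all weights $c\ge\max(a,b)$ on the square, and Bufetov and Obukhov [2] obtained its uniform limit shape. For a reflecting end with $m=n$ there are tangent-method predictions [7, 8, 17], and reflecting boundaries are listed as a future direction in [15, §1.6]. I know of no earlier result or prediction for other aspect ratios.

### 1.3 New results

Write $(a)_j=a(a+1)\cdots(a+j-1)$.

**Theorem 1.** We have $Z_{n,m}(x;k_+,k_-;1)=(k_++k_-)^mV_{n,m}(x)$, and
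$$V_{n,m}(1)=\prod_{j=0}^{m-1}\frac{(2r+2j)_{j+1}\,(r+2j+\frac32)_j}{2\,(j+1)_{j+1}\,(r+j+\frac12)_j},$$
$$V_{n,m}(2)=\prod_{j=0}^{m-1}\frac{4^j\,(r+j)_{j+1}}{(j+1)_{j+1}},\qquad V_{n,m}(3)=\prod_{j=0}^{m-1}\frac{3^j\,(2r+2j)_{j+1}}{2\,(j+1)_{j+1}}.$$
In particular there are $\binom mkV_{n,m}(1)$ states with $k$ positive turns, and $2^mV_{n,m}(1)$ states in all. With $L(u)=u^2\log u$ and $L(0)=0$, we have, uniformly in $m$ as $n\to\infty$,
$$\begin{aligned}\log|\mathcal A_{n,m}|={}&\tfrac16\big[L(2n+m)+L(n+2m)+L(n-m)\big]-\tfrac12\big[L(n+m)+L(n)+L(m)\big]\\&-\tfrac23(n^2+nm+m^2)\log2+O(n\log n).\end{aligned}$$

This evaluates Hietala's determinant and her multiple sum in closed form. For example, $V_{4,m}(1)=4,26,170,646$ for $m=1,2,3,4$.

**Theorem 2.** Identically in $x$,
$$V_{n,m}(x)=\det_{0\le i,j<m}\left(\sum_l\binom{i}{l-i}\binom{r+j}{2j+1-l}x^{2j-l}\right).$$

Thus $x^mV_{n,m}(x)$ is the polynomial $T(n+m,m,0)$ of [6, §4], with $\tau^2=x$. For $m<n$, that polynomial is a weighted count of cyclically symmetric transpose-complement lozenge tilings [6]. The region is a hexagon with sides alternately $2n$ and $2m+2$, with a central triangular hole of side $2(n-m-1)$. The number of these tilings was known to be a product [3]. Its equality with $2^{-m}|\mathcal A_{n,m}|$ is new.

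For the asymptotic results, fix $k_\pm\ge0$, not both zero, and let $\mathbb P_{n,m}$ be the probability measure proportional to $x^{\mathrm{neg}}k_+^{\mathrm{pos}}k_-^{m-\mathrm{pos}}$. Let $R_j$ be the highest row with a nonzero entry in columns $1,\dots,j$. The path $(R_j)$ bounds the frozen upper right corner. We take
$$m\to\infty,\qquad n/m\to1+\rho,\qquad 0\le\rho<\infty.$$

Write $x=4\sin^2\eta$ with $0<\eta<\pi/2$, and put
$$\theta^*=\frac\pi2-\eta,\qquad Q(t)=\int_0^t\big(\arctan(u/\rho)-\eta\big)\,du,$$
where $\arctan(u/0)=\pi/2$. Let $\nu$ be the probability measure on $[0,\infty)$ minimizing
$$-\iint\log|t^2-u^2|\,d\nu(t)\,d\nu(u)+2\int Q\,d\nu,$$
and let $b=\max\operatorname{supp}\nu$. For $t\ge b$ set
$$\theta_-(t)=\int\frac{t\,d\nu(u)}{t^2-u^2},\qquad\theta_+(t)=Q'(t)-\theta_-(t).$$
For $0<\theta<\theta^*$, let $t(\theta)$ be the least $t\ge b$ with $\theta_-(t)\le\theta\le\theta_+(t)$. Define three functions of $\theta$:
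$$z=\frac{\cos(\eta-\theta)}{\cos(\eta+\theta)},\qquad s=\frac{xz}{(z-1)(z-1+x)},\qquad
\kappa=2\,\frac{t(\theta)-\cot\theta+(1+\rho)\tan(\eta-\theta)}{\tan(\eta-\theta)+\tan(\eta+\theta)}.$$

**Theorem 3.**

**(a)** For $0<x<4$ and $z>1$, the limit $\Lambda(z)=\lim m^{-1}\log\mathbb E_{n,m}z^K$ exists, and $z\Lambda'(z)=\kappa$.

**(b)** For $1\le x<4$,
$$\max_{1\le j\le m}\big|R_j/m-\mathcal R(j/m)\big|\to0\ \text{ in probability},\qquad \mathcal R(u)=\inf_{0<\theta<\theta^*}\big(\kappa(\theta)+s(\theta)u\big).$$

**(c)** For $x=1,2,3$ respectively, $t(\theta)$ is the largest real root of
$$\begin{aligned}
\operatorname{Re}\big[(t+\mathrm i\rho)^3(1-e^{6\mathrm i\theta})\big]&=18(1+\rho)t,\\
\operatorname{Im}\big[(t+\mathrm i\rho)^2(e^{4\mathrm i\theta}-1)\big]&=4t,\\
\operatorname{Im}\big[(t+\mathrm i\rho)^3(e^{6\mathrm i\theta}-1)\big]&=6t^2.
\end{aligned}$$
For $\rho=0$ and every $0<x<4$, we have $b=\pi/\theta^*$ and $t(\theta)=b/\sin(b\theta)$.

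Reversing the rows exchanges $k_+$ and $k_-$, so the lower right frozen corner is bounded by $2(1+\rho)-\mathcal R$. For $x=1$ and $\rho=0$ the formulas give $\mathcal R(u)=1-\frac u2+\frac12\sqrt{3u(4-u)}$. This is the ellipse predicted in [8] for vertically symmetric alternating sign matrices. Part (b) concerns these two frozen boundaries, not the height function between them.

The exact formulas use the orthogonal polynomial method of Colomo and Pronko [4], as [12] does. The new step is to absorb $n-m$ into the orthogonality weight.

## 2. A determinant of order $m$

Fix $0<x<4$ and put
$$\alpha=\frac{\cos(\eta-\theta)}{\cos\eta},\qquad\beta=\frac{\cos(\eta+\theta)}{\cos\eta},\qquad\sigma=\frac{\sin^2\theta}{\cos^2\eta},\qquad F_k(\theta)=\frac{\beta^{-2k}-\alpha^{-2k}}{\alpha^2-\beta^2}.$$
Then
$$z=\alpha/\beta,\qquad\alpha\beta=1-\sigma,\qquad(\alpha-\beta)^2=x\sigma,\qquad\alpha^2-\beta^2=2\tan\eta\sin2\theta.\tag{1}$$
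Each $F_k$ is even and analytic near $\theta=0$, so it is a power series in $\sigma$. Its constant term is $k$.

Attach a parameter $\theta_j$ to column $j$, with corresponding values $\alpha_j,\beta_j,\sigma_j$. Call a zero entry *aligned* if the sum of the entries below it equals the sum of the entries to its right. Give a zero in column $j$ weight $\alpha_j$ if it is aligned, and $\beta_j$ otherwise. Let $W(\theta_1,\dots,\theta_m)$ be the sum over $\mathcal A_{n,m}$ of $x^{\mathrm{neg}}k_+^{\mathrm{pos}}k_-^{m-\mathrm{pos}}$ times the weights of all zeros.

**Proposition 4.**
$$W=\prod_{j=1}^m(k_+\beta_j+k_-\alpha_j)(\alpha_j\beta_j)^{2n}\cdot\frac{\det_{1\le i,j\le m}F_{r+j-1}(\theta_i)}{\prod_{i<j}(\sigma_j-\sigma_i)}.\tag{2}$$

*Proof.* We first state Hietala's result. Write $f=2\sinh$ and $f(u\pm v)=f(u+v)f(u-v)$. An entry in column $j$ and in the $i$th pair of rows has argument $u=\lambda_i-\mu_j$ in the upper row, and $u=\lambda_i+\mu_j$ in the lower row. After multiplication by $f(u+\gamma)$, her vertex weights are
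$$a_\pm=f(u+\gamma),\qquad b_\pm=e^{\mp\gamma}f(u),\qquad c_\pm=e^{\pm u}f(\gamma).$$
Aligned zeros are $a$-vertices in upper rows and $b$-vertices in lower rows. For the other zeros the types are reversed. An entry $\pm1$ is $c_\mp$ in an upper row and $c_\pm$ in a lower row. Positive and negative turns have weights $e^{\zeta\mp\lambda_i}f(\zeta\pm\lambda_i)$, and creation turns have weight $f(2\lambda_i)$.

Every state satisfies $\#b_+-\#b_-=nm-\binom m2$ [12, Lemma 4.1]. By [12, Thm. 3.5], the partition function equals
$$\begin{aligned}&e^{(\binom m2-nm)\gamma}f(\gamma)^m\prod_je^{\mu_j+\zeta}f(\mu_j-\zeta)\prod_if(2\lambda_i)\\&\qquad\times\frac{\prod_{i,j}f(\mu_j\pm\lambda_i)f(\lambda_i+\gamma\pm\mu_j)}{\prod_{i<j\le m}f(\mu_j\pm\mu_i)}\cdot\frac{\det M}{\prod_{i<j\le n}(X_i-X_j)}.\end{aligned}\tag{3}$$
Here $X_j=2\cosh(2\lambda_j+\gamma)$, and $M$ has order $n$. For $i\le m$,
$$M_{ij}^{-1}=\big(2\cosh(2\mu_i+\gamma)-X_j\big)\big(2\cosh(2\mu_i-\gamma)-X_j\big).$$
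For $i>m$, row $i$ consists of the values at the $X_j$ of a monic polynomial of degree $n-i$.

Now let all $\lambda_i\to\lambda=\mathrm i\theta^*$, and take $\gamma=2\mathrm i\eta$ and $\mu_j=\mathrm i\theta_j$. Put $C=2\mathrm i\cos\eta$ and $k_\pm=f(\zeta\pm\lambda)$.

In any state, the exponential factors of the $c$-vertices multiply to $e^{\sum\mu_j+\lambda(2\,\mathrm{pos}-m)}$. Those of the turns multiply to $e^{m\zeta-\lambda(2\,\mathrm{pos}-m)}$. Together with those of the $b$-vertices, they give exactly the exponential factors in (3). Cancel these, and cancel the factor $f(2\lambda)^{n-m}$ of the creation turns. The remaining vertex weights are $C\alpha_j$, $C\beta_j$ and $C\sqrt x$. The state sum therefore becomes $C^{2nm}x^{m/2}W$.

In (3) we have $f(\gamma)=C\sqrt x$ and
$$f(2\lambda)f(\mu_j-\zeta)=-C(k_+\beta_j+k_-\alpha_j),\qquad f(\mu_j\pm\mu_i)=C^2(\sigma_j-\sigma_i),$$
$$f(\mu_j\pm\lambda)f(\lambda+\gamma\pm\mu_j)=-C^4(\alpha_j\beta_j)^2.$$
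Write $X_j=-2-C^2\varepsilon_j$, so that $\varepsilon_j\to0$. For $i\le m$,
$$M_{ij}=\frac{C^{-4}}{(\alpha_i^2-\varepsilon_j)(\beta_i^2-\varepsilon_j)}=C^{-4}\sum_{k\ge1}F_k(\theta_i)\varepsilon_j^{k-1}.$$
The limit of $\det M/\prod_{i<j}(\varepsilon_i-\varepsilon_j)$ is the determinant of the coefficients of $\varepsilon^{n-1},\dots,\varepsilon^0$ in the rows. That matrix is block triangular, so
$$\frac{\det M}{\prod_{i<j}(X_i-X_j)}\to(-1)^{\binom m2}C^{-4m}(-C^2)^{\binom{n-m}2-\binom n2}\det F_{r+j-1}(\theta_i).$$
The signs cancel and the powers of $C$ total $2nm$. This proves (2) for infinitely many ratios $k_+/k_-$. Both sides are homogeneous polynomials of degree $m$ in $k_\pm$, so (2) holds in general. ∎

Letting all $\theta_j\to0$ gives the first assertion of Theorem 1, which extends to all $x$ by polynomiality. It also gives
$$V_{n,m}(x)=\det_{0\le i,j<m}\big([\sigma^j]F_{r+i}\big).\tag{4}$$

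**Proof of Theorem 2.** Put $z=1+xu$ and $z^{-1}=1+x\tilde u$. By (1), $\beta^{-2}=1+x(u+u^2)$ and $\alpha^{-2}=1+x(\tilde u+\tilde u^2)$. Hence
$$F_{r+i}=(1-\sigma)^{-r-1}\,\frac{\psi_i(u)-\psi_i(\tilde u)}{x(u-\tilde u)},\qquad\psi_i(v)=(1+xv)^r(1+xv+xv^2)^i.$$
The numbers $u,\tilde u$ are the roots of $v^2=\xi(1+xv)$, where $\xi=\sigma/(x(1-\sigma))$. For small $\xi$,
$$\frac{\psi_i(u)-\psi_i(\tilde u)}{u-\tilde u}=\frac1{2\pi\mathrm i}\oint_{|v|=1}\frac{\psi_i(v)\,dv}{v^2-\xi(1+xv)}=\sum_{j\ge0}\xi^j\,[v^{2j+1}]\,\psi_i(v)(1+xv)^j.$$
The factor $(1-\sigma)^{-r-1}$ does not affect (4). Passing from coefficients in $\sigma$ to coefficients in $\xi$ contributes $x^{-\binom m2}$. Row operations replace $\psi_i$ by $x^i(v+v^2)^i(1+xv)^r$, which contributes $x^{\binom m2}$. Therefore
$$V_{n,m}(x)=x^{-m}\det\big([v^{2j+1}](v+v^2)^i(1+xv)^{r+j}\big).$$
This is the stated identity for $0<x<4$. Both sides are Laurent polynomials, so it holds identically. ∎

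## 3. The product formulas

Let $w$ be the probability density on $(0,\infty)$ proportional to
$$t\sinh(2\eta t)\,|\Gamma(r+\mathrm it)|^2.$$
Let $p_j$ be the monic polynomials, of degree $j$, with $\int p_i(t^2)p_j(t^2)w(t)\,dt=h_j\delta_{ij}$. Put
$$\Psi_j(\theta)=\frac1{h_j}\int_0^\infty p_j(t^2)\,\frac{\sinh2\theta t}{t}\,w(t)\,dt,\qquad|\theta|<\theta^*.$$

**Proposition 5.** For $0<x<4$ and $0<\theta<\theta^*$,
$$V_{n,m}(x)=\prod_{j=0}^{m-1}\frac{r\,(4-x)^{2j}h_j}{(2r)_{2j}\,(2j+1)!},\tag{5}$$
$$\mathbb E_{n,m}z^{K-1}=\frac{k_++k_-z}{k_++k_-}\;\alpha^{2n}\beta^2\,\frac{(2m-1)!\,\Psi_{m-1}(\theta)}{(2\sin\theta)^{2m-1}\cos\theta}.\tag{6}$$

*Proof.* The Meixner–Pollaczek integral [13, §9.7] states that
$$\int_0^\infty|\Gamma(k+\mathrm it)|^2\cosh(2\omega t)\,dt=\frac{\pi\,\Gamma(2k)}{(2\cos\omega)^{2k}},\qquad|\omega|<\frac\pi2.$$
Subtract the cases $\omega=\eta\pm\theta$, with $k=r+j$, and use (1) and $4\cos^2\eta=4-x$. This gives
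$$F_{r+j}(\theta)=\frac{r(4-x)^j}{(2r)_{2j}\sin2\theta}\int_0^\infty\prod_{l=0}^{j-1}\big(t^2+(r+l)^2\big)\,\frac{\sinh2\theta t}t\,w(t)\,dt,$$
where the constant independent of $j$ is fixed by $F_r(0)=r$.

Column operations in (2) replace the product in this integral by $p_j(t^2)$. By orthogonality, $\Psi_j(\theta)=(2\theta)^{2j+1}/(2j+1)!+O(\theta^{2j+3})$. Thus
$$\frac{\Psi_j(\theta)}{\sin2\theta}=\frac{(4-x)^j}{(2j+1)!}\,\sigma^j+O(\sigma^{j+1}).$$
The matrix in (4) becomes triangular, which proves (5).

In column 1, the aligned zeros are exactly the $K-1$ zeros below the 1. So $W(\theta,0,\dots,0)=\beta^{2n-1}Z_{n,m}(x;k_+,k_-;z)$. The same triangularity shows that the last quotient in (2), evaluated at $(\theta,0,\dots,0)$, is
$$V_{n,m}(x)\,\frac{(2m-1)!\,\Psi_{m-1}(\theta)}{((4-x)\sigma)^{m-1}\sin2\theta}.$$
Since $(4-x)\sigma=4\sin^2\theta$, this proves (6). ∎

**Proof of Theorem 1.** Consider the probability density on $v>0$ proportional to $\big|\prod_l\Gamma(a_l+\mathrm iv)/\Gamma(2\mathrm iv)\big|^2$, with all $a_l>0$. Its orthogonal polynomials in $v^2$ are the continuous dual Hahn polynomials if there are three parameters, and the Wilson polynomials if there are four. By [13, §§9.1, 9.3], the squared norms of the monic polynomials are respectively
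$$j!\prod_{l<l'}(a_l+a_{l'})_j\qquad\text{and}\qquad\frac{j!\prod_{l<l'}(a_l+a_{l'})_j}{(j+\Sigma-1)_j\,(\Sigma)_{2j}},\qquad\Sigma=\sum_la_l.$$

Use Gauss's multiplication formula, together with
$$|\Gamma(2\mathrm iv)|^{-2}=\frac{2v\sinh2\pi v}\pi,\qquad|\Gamma(\tfrac12+\mathrm iv)|^2=\frac\pi{\cosh\pi v}.$$
These show that for $x=1,2,3$ the density $w$ is of the above type in the variable $v=t/d$, with the following data. The rescaling multiplies the squared norm by $d^{4j}$.

| $x$ | $d$ | parameters $a_l$ | $h_j$ |
|---|---|---|---|
| 1 | 3 | $\frac r3,\frac{r+1}3,\frac{r+2}3,\frac12$ | $\dfrac{j!\,(2r+1)_{3j}\,(r+\frac32)_{3j}}{9^j\,(r+j+\frac12)_j\,(r+\frac32)_{2j}}$ |
| 2 | 2 | $\frac r2,\frac{r+1}2,\frac12$ | $4^j\,j!\,(r+\frac12)_j\,(r+1)_{2j}$ |
| 3 | 3 | $\frac r3,\frac{r+1}3,\frac{r+2}3$ | $3^j\,j!\,(2r+1)_{3j}$ |

Substitute these in (5). The three products follow from
$$\frac{r(2r+1)_{3j}}{(2r)_{2j}}=\frac{(2r+2j)_{j+1}}2,\qquad(2r)_{2j}=4^j(r)_j(r+\tfrac12)_j,\qquad\frac{(2j+1)!}{j!}=(j+1)_{j+1}.$$

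For the asymptotic formula, put $L_1(u)=u\log u$. By Stirling's formula, the logarithm of the $j$th factor of $V_{n,m}(1)$ is
$$L_1(2r+3j)-L_1(2r+2j)+L_1(r+3j)-2L_1(r+2j)+L_1(r+j)-L_1(2j)+L_1(j)+O(\log n).$$
Replacing $r$ by $n-m$, and the sum over $j$ by an integral over $[0,m]$, costs $O(n\log n)$. Integrating gives the stated expression. ∎

## 4. Boundary asymptotics

This section proves parts (a) and (c) of Theorem 3. Put $N=m-1$.

We write $\Psi_N$ as an integral of a positive function and apply Laplace's method. The integrand is essentially a rank-one spherical integral; compare [11], and [10] for the domain wall square.

### 4.1 The polynomial $p_N$

Let $g(t)=\int\log|t^2-u^2|\,d\nu(u)$. For $\deg P\le N$, put $\|P\|=\sup_{t\ge0}|P(t^2)|e^{-NQ(t)}$.

The field $Q(\sqrt y)$ on $y\ge0$ is continuous and admissible, since $Q(t)\sim\theta^*t$. We use the following facts from [18, Thms. I.1.3, III.2.1, III.3.1, III.4.2]. The measure $\nu$ is unique, with compact support and finite energy, so $0<b<\infty$. There is a constant $\ell$ such that $U=Q-g-\ell$ has these properties.

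- **(P1)** $U(b)=0$, and $U\ge0$ on $[b,\infty)$.
- **(P2)** $|P(t^2)|e^{-NQ(t)}\le\|P\|e^{-NU(t)}$ for $t\ge b$ and $\deg P\le N$.
- **(P3)** The least norm of a monic polynomial of degree $N$ is $e^{-N\ell+o(N)}$. For any monic sequence with such norms, the zero distributions converge to the image of $\nu$ under $t\mapsto t^2$.

On $(b,\infty)$, the function $Q$ is convex and $g$ is strictly concave. So $U$ is strictly convex, positive and increasing there, and $U(t)\sim\theta^*t$.

We have $\theta_-=g'/2$ and $\theta_+-\theta_-=U'\ge0$. Hence $\theta_-(b)\le\theta_+(b)$, and both are finite. Moreover $\theta_-$ decreases strictly to $0$, and $\theta_+$ increases strictly to $\theta^*$. Thus $t(\theta)$ is well defined and continuous.

The weight $w(Nt)$ is proportional to
$$w_N(t)=t\sinh(2\eta Nt)\prod_{k\ge r}(1+N^2t^2/k^2)^{-1}.$$
The sum $\sum_{k\ge r}\log(1+v^2/k^2)$ differs by at most $\log(1+v^2)$ from the corresponding integral, which equals $2\int_0^v\arctan(u/r)\,du$. Since $r/N\to\rho$,
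$$\log w_N(t)=-2NQ(t)+o(N)(1+t)\tag{7}$$
uniformly for $t\ge N^{-4}$. The upper bound in (7) holds for all $t>0$.

We claim that, uniformly over $\deg P\le N$,
$$\int P(t^2)^2w_N(t)\,dt=e^{o(N)}\|P\|^2.\tag{8}$$
The upper bound follows from (P2) and (7). For the lower bound, note that the norm is attained at some $t_0\le b$. On $[t_0,t_0+1/N]$ the function $NQ$ varies by $O(1)$. By Markov's polynomial inequality, $|P(t^2)|$ is at least half its maximum over this interval on a subinterval of length $N^{-3}/16$. Integrating over the right half of that subinterval proves (8).

Let $P_N(y)=N^{-2N}p_N(N^2y)$, with zeros $t_1^2<\dots<t_N^2$, where $t_i>0$. It minimizes the integral in (8) among monic polynomials of degree $N$. So $\|P_N\|=e^{-N\ell+o(N)}$, and by (P3) the empirical distribution of the $t_i$ tends to $\nu$.

Gauss quadrature gives
$$t_N^2=\max_{\deg P<N}\frac{\int t^2P(t^2)^2w_N(t)\,dt}{\int P(t^2)^2w_N(t)\,dt}.$$
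By (P2), (7) and (8), the range $t>b+\varepsilon$ contributes an exponentially small amount to this quotient. Hence $t_N\to b$. It follows that $N^{-1}\log P_N(t^2)\to g(t)$ locally uniformly on $(b,\infty)$.

Let $\pi_N(t)$ be the probability density proportional to $P_N(t^2)^2w_N(t)$. On $(b,\infty)$ we have shown that
$$N^{-1}\log\pi_N\to-2U\ \text{ locally uniformly},\qquad\pi_N(t)\le e^{-2NU(t)+o(N)(1+t)}.\tag{9}$$

### 4.2 Proof of Theorem 3(a)

Put $\Phi_\theta(y)=\sinh(2\theta\sqrt y)/\sqrt y$. Square brackets denote divided differences.

**Lemma 6.** For $\theta>0$ and $\tau_1,\dots,\tau_m>0$,
$$\frac1{16\theta}\le\Phi_\theta[\tau_1^2,\dots,\tau_m^2]\Big/\min_{\tau>\max\tau_i}\frac{e^{2\theta\tau}}{\prod_i(\tau^2-\tau_i^2)}\le\frac{\sqrt{2m}}{2\theta}.$$

*Proof.* The Laplace transform of $u\mapsto\Phi_{u/2}(y)$ at $\tau$ is $1/(\tau^2-y)$. The divided difference of this function of $y$ is $\prod_i(\tau^2-\tau_i^2)^{-1}$. Therefore, for $\tau>\max\tau_i$,
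$$u\mapsto e^{-\tau u}\,\Phi_{u/2}[\tau_1^2,\dots,\tau_m^2]\prod_i(\tau^2-\tau_i^2)$$
is the density of a sum of $2m$ independent exponential variables with rates $\tau\pm\tau_i$.

At the minimizing $\tau$ this sum has mean $2\theta$. Its standard deviation $\varsigma$ thus lies in $[2\theta/\sqrt{2m},\,2\theta]$. The density is log-concave, so its value at the mean lies in $[1/(8\varsigma),\,1/\varsigma]$ by [16, Lemma 5.5]. ∎

Interpolate $\Phi_\theta$ at the zeros of $p_N$. The interpolating polynomial has degree less than $N$, so it is orthogonal to $p_N$. The remainder term gives
$$\Psi_N(\theta)=\int_0^\infty\Phi_\theta[N^2t_1^2,\dots,N^2t_N^2,N^2v^2]\,\pi_N(v)\,dv.$$
By Lemma 6, the divided difference is $N^{-2N+O(1)}e^{NJ_N(v)}$, where
$$J_N(v)=\min_{t>\max(v,t_N)}\Big(2\theta t-\frac1N\log\big[(t^2-v^2)P_N(t^2)\big]\Big).$$
Uniformly for bounded $v$,
$$J_N(v)\to J(v):=\min_{t\ge\max(v,b)}\big(2\theta t-g(t)\big).$$
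For the upper bound, take $t$ slightly to the right of the limiting minimizer. For the lower bound, replace $t$ by $t+\varepsilon$ inside the logarithm, which increases the logarithm, and use the locally uniform convergence to $g$. Large $t$ can be ignored because the product is at most $t^{2N+2}$.

Also $J_N(v)\le2\theta(\max(v,b)+2)$ for all $v$ once $N$ is large. Since $\theta<\theta^*$, the bound in (9) makes large $v$ negligible. On $v\le b+\varepsilon$ we use only that $\pi_N$ has total mass 1. Laplace's method now gives
$$\frac1N\log\big(N^{2N}\Psi_N(\theta)\big)\to S(\theta):=\max_{v\ge b}\big(J(v)-2U(v)\big).$$

The derivative of $J-2U$ is $2\big(\max(\theta,\theta_-(v))-\theta_+(v)\big)$. So the maximum is at $v=b$ if $\theta\le\theta_+(b)$, and at the solution of $\theta_+(v)=\theta$ otherwise. Consequently
$$S(\theta)=\begin{cases}\min_{t\ge b}\big(2\theta t-g(t)\big),&\theta\le\theta_+(b),\\[2pt] \max_{t\ge b}\big(2\theta t-g(t)-2U(t)\big),&\theta\ge\theta_+(b).\end{cases}$$
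In each case the unique extremal point is $t(\theta)$, which is continuous in $\theta$. Hence $S'(\theta)=2t(\theta)$.

Formula (6) and Stirling's formula give
$$\Lambda(z)=2(1+\rho)\log\alpha-2\log\sin\theta-2+S(\theta).$$
As $\theta$ increases through $(0,\theta^*)$, $z$ increases through $(1,\infty)$, with $d\log z/d\theta=\tan(\eta-\theta)+\tan(\eta+\theta)$. Differentiating proves (a). ∎

Since $\theta_-(t)=t^{-1}+O(t^{-3})$, we have $t(\theta)=\theta^{-1}+O(\theta)$ for small $\theta$. Therefore
$$\kappa(\theta)\to1+\rho\qquad(\theta\to0).\tag{10}$$

### 4.3 Proof of Theorem 3(c)

Let $x\in\{1,2,3\}$, take $d$ and $a_l$ from the table in Section 3, and put $y(v)=p_N(d^2v^2)$. For real $v$, the difference equations in [13, §§9.1, 9.3] read
$$E_N\,y(v)=2\operatorname{Re}\left[\frac{\prod_l(a_l-\mathrm iv)}{2\mathrm iv(2\mathrm iv-1)}\big(y(v+\mathrm i)-y(v)\big)\right].$$
Here $E_N=N(N+r+\frac12)$ for $x=1$, and $E_N=N$ for $x=2,3$.

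Take $v=Nt/d$ with $t>b$. The convergence of the zeros gives $y(v+\mathrm i)/y(v)\to e^{2\mathrm id\theta_-(t)}$. For $x=1,2,3$ respectively, the rational coefficient is asymptotic to
$$-N^2\frac{(t+\mathrm i\rho)^3}{36t},\qquad-\mathrm iN\frac{(t+\mathrm i\rho)^2}{8t},\qquad-\mathrm iN\frac{(t+\mathrm i\rho)^3}{12t^2}.$$
So the equation in (c) holds when $t>b$ and $\theta=\theta_-(t)$.

We have $\arg(t+\mathrm i\rho)=\theta^*-Q'(t)$, and the product $d\,\theta^*$ equals $\pi,\frac\pi2,\frac\pi2$ in the three cases. For $t>0$, each equation can therefore be written as
$$\cos\big(d\,(2\theta-Q'(t))\big)=q(t),$$
with $q$ real-analytic and independent of $\theta$. Since $2\theta_\pm-Q'=\pm U'$, its solutions for $t>b$ are $\theta\equiv\theta_\pm(t)\pmod{\pi/d}$. Because $\theta^*\le\pi/d$, the only solutions in $(0,\theta^*)$ are $\theta_\pm(t)$.

It remains to show that $\theta_-(b)=\theta_+(b)$. If not, then $0<d\,U'(b+)<\pi$, so $U'=d^{-1}\arccos q$ continues real-analytically through $b$. Then so does $g'$. Stieltjes inversion shows that $\nu$ vanishes near $b$, a contradiction. Hence $t(\theta)$ is always a root, and there is no larger real root.

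Finally let $\rho=0$, so that $Q(t)=\theta^*t$, and put $b=\pi/\theta^*$. Average the arcsine densities $2/(\pi\sqrt{c^2-u^2})$ on $0<u<c$, with $c$ uniform in $(0,b)$. For the resulting measure,
$$g'(t)=\frac2b\int_0^{\min(t,b)}\frac{dc}{\sqrt{t^2-c^2}}.$$
This equals $\theta^*$ for $t\le b$, and $\frac2b\arcsin(b/t)<\theta^*$ for $t>b$. So $Q-g$ is constant on the support and larger outside it, which characterizes $\nu$. Solving $\theta=\theta_\pm(t)$ gives $t=b/\sin(b\theta)$. ∎

## 5. The arctic curve

We now prove Theorem 3(b), so assume $1\le x<4$. The strategy is the tangent method [5]. The idea of comparing the second path with the outer path of a smaller system is Aggarwal's [1]. Log-concavity of the path weights is also used in [15].

### 5.1 Monotonicity

Let $T_{j,1}<\dots<T_{j,j}$ be the rows whose entries in columns $1,\dots,j$ sum to 1. This is the usual bijection with monotone triangles. It identifies $\mathcal A_{n,m}$ with the arrays that have entries in $\{1,\dots,2n\}$, strictly increasing rows, and
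$$T_{j+1,i}\le T_{j,i}\le T_{j+1,i+1},\qquad\lceil T_{m,i}/2\rceil<\lceil T_{m,i+1}/2\rceil.$$
We have $R_j=T_{j,j}$ and $K=R_1$. The entries $-1$ correspond to the $T_{j,i}$, $j<m$, for which both interlacing inequalities are strict.

Let $\phi(l)$ be $0$, $1/x$ or $1$ according as $l<0$, $l=0$ or $l>0$. Let $k(l)$ be $k_+$ for odd $l$ and $k_-$ for even $l$. The measure $\mathbb P^z_{n,m}\propto z^K\mathbb P_{n,m}$ has weights proportional to
$$z^{T_{1,1}}\prod_ik(T_{m,i})\prod_{i\le j<m}\phi(T_{j,i}-T_{j+1,i})\,\phi(T_{j+1,i+1}-T_{j,i}).$$
Its support is closed under entrywise maximum and minimum. Since $x\ge1$, the function $\phi$ is nondecreasing and log-concave. So the weights are log-supermodular, and the FKG inequality [9] applies: increasing functions are positively correlated.

Delete the diagonal $R$ to obtain $T'_{j,i}=T_{j+1,i}$ for $i\le j<m$. This is a triangle of $\mathcal A_{n-1,m-1}$. Write $B_j=T'_{j,j}$ for its outer path, and put
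$$D_j=R_{j+1}-R_j,\qquad\chi_j=\prod_{i<j}\phi(R_i-B_i)\,\mathbf 1\{R_{i+1}>B_i\}\in[0,1].$$
The weight of $T$ is the untilted weight of $T'$ multiplied by
$$z^{R_1}k(R_m)\,\mathbf 1\big\{\lceil R_m/2\rceil>\lceil B_{m-1}/2\rceil\big\}\,\chi_m\prod_{j<m}\phi(D_j).\tag{11}$$
The sum of (11) over $R$ is nonincreasing in $T'$. For $z\ge1$, FKG therefore gives two comparisons.

- **(M1)** $\mathbb P_{n,m}$ is stochastically dominated by $\mathbb P^z_{n,m}$.
- **(M2)** The law of $T'$ under $\mathbb P^z_{n,m}$ is stochastically dominated by $\mathbb P_{n-1,m-1}$.

**Lemma 7.** Under $\mathbb P_{n,m}$:

1. $R_m/m\to2(1+\rho)$ in probability.
2. The sequence $\mathbb ER_j$ is concave.
3. $\mathbb ER_1=n+k_-/(k_++k_-)$.

*Proof.* (1) Fix $T'$ and put $D_0=R_1$. Let $\Omega(D)$ be (11) with $z=1$ and the factor $k(R_m)$ omitted. It is nondecreasing in each of $D_0,\dots,D_{m-1}$. Let $G(l)$ be its sum over nonnegative integer vectors $D$ with $\sum D_j=l$. With $\mathbf e_j$ denoting unit vectors,
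$$(l+m)G(l)=\sum_{D,j}(D_j+1)\,\Omega(D)\le\sum_{D,j}(D_j+1)\,\Omega(D+\mathbf e_j)=(l+1)G(l+1).$$
So $G(l+1)\ge(1+\frac{m-1}{2n})G(l)$ for $l<2n$. Compare $l$ with the element of $\{2n-1,2n\}$ of the same parity. This gives $\mathbb P(R_m=l\mid T')\le(1+\frac{m-1}{2n})^{-(2n-1-l)}$, which proves (1).

(2) Let $1<j<m$ and condition on all entries except $R_j$. By (11), the weight of $R_j$ is $\phi(R_j-R_{j-1})\phi(R_{j+1}-R_j)$ times a nondecreasing function. The first factor is symmetric about $(R_{j-1}+R_{j+1})/2$. So the conditional mean is at least this midpoint.

(3) By (6), $\mathbb EK-k_-/(k_++k_-)$ does not depend on $k_\pm$. When $k_+=k_-$, reversing the rows gives $\mathbb EK=n+\frac12$. ∎

### 5.2 Supporting lines

Fix $\theta$, and hence $z>1$, $s$ and $\kappa$. Let $\mathbf P$ be the law of independent variables $D_i$ with $\mathbf P(D_i=l)\propto\phi(l)z^{-l}$. Their mean is $s$, and $\theta\mapsto s$ is a decreasing bijection from $(0,\theta^*)$ onto $(0,\infty)$. For each $\varepsilon>0$, Chernoff's bound gives $c>0$ such that
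$$\mathbf P\big(|D_1+\dots+D_{j-1}-s(j-1)|>\varepsilon m\big)\le2e^{-cm}\qquad(j\le m).\tag{12}$$

Let $\mathcal F_j$ be the $\sigma$-field generated by $T'$ and $R_j,\dots,R_m$. By (11), under $\mathbb P^z_{n,m}$ the conditional law of $D_1,\dots,D_{j-1}$ given $\mathcal F_j$ has density
$$\chi_j/\mathbf E\chi_j\tag{13}$$
with respect to $\mathbf P$. Here $R_i=R_j-D_i-\dots-D_{j-1}$.

For a path $R$, put $H_s(R)=\max_j\big(R_j-s(j-1)\big)$. This is an increasing function of the path.

**Proposition 8.** Under $\mathbb P_{n,m}$, $H_s(R)/m\to\kappa$ in probability.

*Proof.* We write "whp" for "with probability tending to 1". By Theorem 3(a) and Chernoff's bound,
$$R_1/m\to\kappa\quad\text{in probability under }\mathbb P^z_{n,m}.\tag{14}$$

*Upper bound.* The density (13) is nonincreasing in each $D_i$. By Harris's inequality for product measures and (12), the event $R_j-R_1>s(j-1)+\varepsilon m$ has $\mathbb P^z_{n,m}$-probability at most $2e^{-cm}$. A union bound and (14) give $H_s(R)\le(\kappa+2\varepsilon)m$ whp. By (M1), the same holds under $\mathbb P_{n,m}$.

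*Lower bound.* If $\kappa\le2(1+\rho)-s$, the bound follows from Lemma 7(1) by taking $j=m$. Assume therefore that $\kappa>2(1+\rho)-s$. Put
$$H=\max\big(H_s(B),\,R_m-s(m-1)\big).$$
We claim that $R_1\le H+\varepsilon m$ whp under $\mathbb P^z_{n,m}$.

Suppose that $R_1>H+\varepsilon m$. Let $j$ be the first index with $R_j\le H+s(j-1)$. It exists because $j=m$ qualifies, and $j\ge2$. Since $R_j\ge R_{j-1}$,
$$H+s(j-2)<R_j\le H+s(j-1),\tag{15}$$
$$D_1+\dots+D_{j-1}<s(j-1)-\varepsilon m.\tag{16}$$

For fixed $j$, the event (15) belongs to $\mathcal F_j$. On this event, the inequalities
$$D_i+\dots+D_{j-1}\le s(j-1-i)\qquad\text{for all }i<j\tag{17}$$
imply $R_i>H+s(i-1)\ge B_i$ for all $i<j$, and hence $\chi_j=1$.

The $\mathbf P$-probability of (17) is at least $e^{-O(m^{2/3})}$, uniformly in $j\le m$. To see this, require the last $\lceil m^{2/3}\rceil$ increments to vanish, or all of them if there are fewer. By Kolmogorov's maximal inequality, the centered backward partial sums of the remaining increments stay below $s(m^{2/3}-1)$ with probability $1-O(m^{-1/3})$.

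So $\mathbf E\chi_j\ge e^{-o(m)}$ on (15). By (12) and (13), the probability that (15) and (16) both hold is at most $e^{-cm+o(m)}$. Summing over $j$ proves the claim.

Together with (14), the claim gives $H\ge(\kappa-2\varepsilon)m$ whp. For small $\varepsilon$ and large $m$, our assumption gives
$$R_m-s(m-1)\le2n-s(m-1)<(\kappa-2\varepsilon)m.$$
Hence $H_s(B)\ge(\kappa-2\varepsilon)m$ whp. By (M2), the outer path under $\mathbb P_{n-1,m-1}$ satisfies the same bound. Applying this to the sequence $(n+1,m+1)$ completes the proof. ∎

### 5.3 Proof of Theorem 3(b)

Let $Y_m$ be the piecewise linear function on $[0,1]$ with $Y_m((j-1)/N)=R_j/N$, where $N=m-1$. These functions are nondecreasing and uniformly bounded. Write $\kappa_s$ for $\kappa$ as a function of $s$. Proposition 8 says that, for each $s>0$,
$$\max_u\big(Y_m(u)-su\big)\to\kappa_s\quad\text{in probability}.\tag{18}$$

The function $\mathcal R(u)=\inf_s(\kappa_s+su)$ is finite, concave and upper semicontinuous on $[0,1]$. It is therefore continuous. By compactness, finitely many values of $s$ approximate this infimum uniformly. So (18) gives, for each $\varepsilon>0$,
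$$Y_m\le\mathcal R+\varepsilon\quad\text{on }[0,1]\ \text{ whp}.\tag{19}$$
The definition of $\mathcal R$, with (18) and (19), shows that $\max_u(\mathcal R(u)-su)=\kappa_s$.

For all but countably many $s$, this maximum is attained at a unique point $u_s$. For such $s$, (18) and (19) force the maximizers of $Y_m(u)-su$ to converge to $u_s$ in probability. Since $Y_m$ is nondecreasing,
$$Y_m(\min(u_s+\varepsilon,1))\ge\kappa_s+su_s-\varepsilon\quad\text{whp}.$$
Take expectations and let $\varepsilon\to0$. This gives
$$\max_u\big(\mathbb EY_m(u)-su\big)\ge\max_u\big(\mathcal R(u)-su\big)-o(1).\tag{20}$$
Both maxima are 1-Lipschitz in $s$, so (20) holds uniformly for bounded $s\ge0$.

Fix $u\in(0,1]$. By Lemma 7(2), $\mathbb EY_m$ is concave. Its left derivative $s_m$ at $u$ is nonnegative and bounded in $m$. By (20),
$$\mathbb EY_m(u)=s_mu+\max_v\big(\mathbb EY_m(v)-s_mv\big)\ge\mathcal R(u)-o(1).$$
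The same lower bound holds at $u=0$. Indeed $\mathbb EY_m(0)\to1+\rho$ by Lemma 7(3), while $\mathcal R(0)\le1+\rho$ by (10).

The variables $Y_m(u)$ are bounded, so this lower bound on their means and (19) imply $Y_m(u)\to\mathcal R(u)$ in probability for every $u$. Since $Y_m$ is monotone and $\mathcal R$ is continuous, the convergence is uniform. ∎
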